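\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Vv}{\mathscr V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\FF}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\mt}{\mathsf t}
\newcommand{\DD}{\mathscr D}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\BrTens}{\mathbf{BrTens}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vect}{Vect}
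\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\HC}{HC}

\begin{document}
\title{The unit inclusion of a modular category and\\ fully extended Reshetikhin--Turaev theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ha\"ioun conjectured that the Cobordism Hypothesis, applied to the unit inclusion of a modular tensor category, produces the Witten--Reshetikhin--Turaev theory in the semisimple case and the De Renzi--Gainutdinov--Geer--Patureau-Mirand--Runkel theory otherwise. We prove these conjectures, and the accompanying ones on $SO(3)$-, $SO(4)$- and $SO(5)$-structures for modular categories.

We also show that modular tensor categories classify the oriented, fully extended, non-compact 3-TQFTs with invertible anomaly that are generated by finite tensor categories. Each of these theories has a fully extended derived lift, whose state spaces are the complexes of derived conformal blocks. As in the conjectures themselves, the Cobordism Hypothesis is assumed.
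\end{abstract}
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Quantum invariants of 3-manifolds are built by surgery from a modular tensor category $\Vv$. This gives the Witten--Reshetikhin--Turaev (WRT) theory when $\Vv$ is semisimple, and the partially defined theory of \cite{DGGPR} (DGGPR) in general. The Cobordism Hypothesis builds field theories in a different way, from a dualizable object of a higher category. Following Walker, Freed--Teleman and Jordan--Safronov, Ha\"ioun \cite{Hai} studied a candidate object: the inclusion of the unit in $\Vv$, seen as a morphism in the Morita 4-category $\BrTens$. He proved that it has the expected dualizability. Two questions remain.
\begin{center}\itshape
Is the theory generated by the unit inclusion the one built by surgery?\\
Does every theory of this kind come from a modular category?
\end{center}
The first is the main conjecture of \cite{Hai}. We answer both positively.

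One difficulty is that a dualizable object only gives a \emph{framed} theory. An orientation is a homotopy fixed point for an action of $SO(3)$ that is not known explicitly. We orient the theory one dimension at a time. In dimension two the choice is a twist on $\Vv$. In dimension three the space of choices turns out to be empty or contractible, so there is no coherence left to check.

Another difficulty is that the Cobordism Hypothesis gives \emph{no formula} for the value on a given bordism. We show that none is needed. A once-extended theory is determined by its ribbon category up to one scalar, and this scalar is exactly the freedom in extending the bulk theory to dimension four.

\subsection*{Context}
Brochier, Jordan, Safronov and Snyder \cite{BJSS} proved that non-degenerate finite braided tensor categories are invertible in $\BrTens$. Ha\"ioun \cite{Hai2} later realized WRT and DGGPR, on closed surfaces and 3-cobordisms, at the boundary of the skein 4-TQFT of \cite{CGHP}. That construction starts from surfaces and does not involve the theory generated by the unit inclusion. The extension of DGGPR to circles is due to De Renzi \cite{DR}.

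In the semisimple case more is known. Once-extended theories are classified in \cite{BDSV} and compared with WRT in \cite{Lim}. Freed, Scheimbauer and Teleman \cite{FST} extend them to the point in an enlarged target, and relate orientations to modular structures. For once-extended non-semisimple theories see also \cite{Lag,DR26}. To our knowledge the fully extended non-semisimple statements below are new.

Several ideas in the proofs come from earlier work. The inductive description of orientations is Lurie's \cite{Lur}. The role of the scalars in dimensions four and five was observed by Walker \cite{Wal}. The invertible object in Proposition~\ref{dim3} is the dualizing object of M\"uller--Woike \cite{MW}. The elementary bordisms of Section~\ref{elementary}, and their use to express Dehn twists, come from \cite{BDSV}; we do not need a presentation of the bordism bicategory.

\subsection*{Results}
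We work over an algebraically closed field $k$ of characteristic zero. Finite tensor categories have simple unit. A modular category is a non-degenerate finite ribbon category, not necessarily semisimple. \emph{All statements about fully extended theories assume the Cobordism Hypothesis and its non-compact version}, in the form of Hypothesis~\ref{CH}.

Call \emph{finite anomalous theory} an oriented, fully extended, non-compact relative 3-TQFT with values in $\BrTens$ whose value on the point is, up to equivalence, a finite tensor category central over a non-degenerate finite braided tensor category.

\begin{theorem}[Theorem \ref{classification}]
Evaluation on the circle is an equivalence from the space of finite anomalous theories to the 2-groupoid of modular categories. The theory $R_\Vv$ corresponding to $\Vv$ sends the point to the unit inclusion of $\Vv$. It extends to all 3-bordisms if and only if $\Vv$ is semisimple.
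\end{theorem}

In particular, $SO(3)$-structures on the unit inclusion are exactly ribbon structures. Together with the next theorem, this proves the conjectures in the introduction of \cite{Hai}.

\begin{theorem}[Theorem \ref{main}]
Let $\Vv$ be a modular category.
\begin{enumerate}
\item The extensions of the bulk of $R_\Vv$ to an oriented 4-TQFT are in bijection $\mt\mapsto Z_\mt$ with non-zero modified traces. The $(3+1)$-part of $Z_\mt$ is the theory of \cite{CGHP}.
\item $Z_\mt$ extends to dimension five if and only if the global dimension $d_\mt$ is $1$.
\item If $\DD^2=d_\mt$, then the 321-part of the anomalous theory of $(Z_{\mt/\DD},R_\Vv)$ is isomorphic to the once-extended WRT or DGGPR theory of $(\Vv,\mt,\DD)$.
\end{enumerate}
\end{theorem}

The rigidity statement behind the last point, Theorem~\ref{rigidity}, does not use the Cobordism Hypothesis. We do not treat orientations of degenerate ribbon categories, which are also considered in \cite[\S4.2]{Hai}.

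\subsection*{Applications}
Since our construction of $R_\Vv$ checks no relations between bordisms, it applies to derived categories as well.

\begin{theorem}[Theorem \ref{derived}]
The connective derived category of a modular category $\Vv$ is invertible, and its unit inclusion generates an oriented, fully extended, non-compact relative 3-TQFT. Its truncation to degree zero is $R_\Vv$. The state space in genus $g$ has homology $\Ext^\bullet_\Vv(\mathcal L^{\otimes g},\one)^*$, where $\mathcal L$ is Lyubashenko's coend.
\end{theorem}

Mapping class group actions on these complexes and their homology were constructed in \cite{SW,LMSS}. Negron \cite{Neg} constructs a 3-TQFT from the derived category, and asks in his Question 18.8 whether it bounds an extended 4-dimensional theory. We obtain such a bulk for our derived lift of DGGPR. We have not compared this lift with these earlier constructions.

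Finally, Theorem~\ref{local} trades the anomaly for a $p_1$-structure at the level of the point. This carries the fully local theories of \cite{FST} over to the non-semisimple and derived settings.

\section{Relative theories and the Cobordism Hypothesis}
We fix notation and state the results that we use.

\subsection{Morita categories and the unit inclusion}
Let $\cS$ be a cocomplete symmetric monoidal $\infty$-category whose tensor product $\boxtimes$ preserves colimits in each variable. Let $\cC=\Alg_2(\cS)$ be its Morita category \cite{Hau,JFS}. It is an $(\infty,3)$-category, or an $(\infty,4)$-category when $\cS$ is an $(\infty,2)$-category, and it is functorial for cocontinuous symmetric monoidal functors. Our two main cases are:
\begin{itemize}
\item $\cS=\Pr$, the presentable $k$-linear categories, for which $\cC=\BrTens$;
\item $\cS=\Pr_\infty$, the presentable $\infty$-categories tensored over connective complexes $D(k)_{\geq0}$.
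\end{itemize}
Passing to discrete objects is a cocontinuous symmetric monoidal functor $h=-\boxtimes\Vect:\Pr_\infty\to\Pr$. The \emph{completion} of a finite braided tensor category $\Vv$ is $V=\Ind\Vv$ in the first case, and the connective derived $\infty$-category $V=D(\Ind\Vv)_{\geq0}$ in the second. As the tensor product is exact, $V$ is an $E_2$-algebra in both cases, and a twist on $\Vv$ makes it a framed $E_2$-algebra.

Write $\cC^{\one\to}$ for the oplax arrow category of \cite{JFS} with source fixed to be the unit. A \emph{relative theory} is a symmetric monoidal functor $R$ from a bordism category to $\cC^{\one\to}$. Its \emph{bulk} $Z$ is its composite with the target functor. It assigns a morphism $R(N):\one\to Z(N)$ to a closed manifold, and a morphism
\[ R(X):R(N_1)\longrightarrow Z(X)\circ R(N_0) \]
to a bordism $X:N_0\to N_1$.

For an $E_2$-algebra $V$ with unit $u$ and product $m$, the \emph{unit inclusion} $U(V)\in\cC^{\one\to}$ is the 1-morphism $\one\to V$ given by $V$ as an algebra over itself. It is denoted $\cA_\eta^\flat$ in \cite{Hai}.

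\begin{theorem}[{\cite[\S3]{Hai}}]\label{known}
\leavevmode
\begin{enumerate}
\item $U(V)$ is 2-dualizable. Its evaluation is $(\ev_V,M)$, where $M$ is the regular right module of the algebra $V$. The right adjoint $M^R$ is the regular left module.
\item If $V$ is 3-dualizable, and $m$ and $m_{bal}:V\boxtimes_{V\boxtimes V}V\to V$ have right adjoints as module functors, then $U(V)$ is non-compact-3-dualizable.
\item For $\Vv$ finite, $U(\Ind\Vv)$ is non-compact-3-dualizable. It is 3-dualizable if and only if $\Vv$ is semisimple.
\end{enumerate}
\end{theorem}
Points 1 and 2 are written in \cite{Hai} for $\Pr$. Their proofs use only the 2-dualizability of $V$ \cite{GS}, the description of adjoints in arrow categories \cite[Proposition 7.13]{JFS}, and the composition law for bimodules induced by algebra maps. They therefore hold for any $\cS$.

Let $\HC(V)$ be the algebra assigned to the boundary of the framed disk. Let $Z_1(V)$ be the Drinfeld center, and $Z_2(V)=\End_{\HC(V)}(V)$.

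\begin{theorem}[\cite{BJSS}]\label{bjss}
\leavevmode
\begin{enumerate}
\item $V$ is 3-dualizable if it is dualizable over $\one$, over its enveloping algebra and over $\HC(V)$. It is then invertible if and only if the canonical maps $\HC(V)\to\End(V)$, $V\boxtimes V^{\sigma op}\to Z_1(V)$ and $\one\to Z_2(V)$ are equivalences.
\item A finite braided tensor category is invertible in $\BrTens$ if and only if it is non-degenerate.
\item A finite tensor category is an invertible 1-morphism from its Drinfeld center to $\Vect$.
\end{enumerate}
\end{theorem}

\subsection{The inductive form of the Cobordism Hypothesis}
Bordisms are oriented unless we say otherwise. In $\Bord_n^{nc}$, every component of an $n$-bordism has non-empty outgoing boundary.

Let $F$ be a symmetric monoidal functor on $\Bord_{n-1}$. Cutting along the equator gives $F(S^{n-1})=F(D_-)\circ F(D_+)$. An $n$-morphism $\one\to F(S^{n-1})$ is \emph{non-degenerate} if it is the unit of an adjunction between $F(D_+)$ and $F(D_-)$. These $n$-morphisms form a space $N(F)$ with an action of $SO(n)$.

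\begin{hyp}[Cobordism Hypothesis]\label{CH}
\leavevmode
\begin{enumerate}
\item Fully extended $n$-TQFTs with tangential structure $\xi\to BO(n)$ are the sections over $\xi$ of the local system of $n$-dualizable objects.
\item If $F(pt)$ is $n$-dualizable (resp. non-compact-$n$-dualizable), evaluation on the $n$-ball identifies the space of extensions of $F$ to $\Bord_n$ (resp. $\Bord_n^{nc}$) with $N(F)^{hSO(n)}$.
\end{enumerate}
\end{hyp}
These are Theorems 2.4.18 and 3.1.8 of \cite{Lur}, where the first is deduced from the second. The non-compact statement is the one obtained by stopping the handle induction of \cite[\S3.4]{Lur} before the last index, as in \cite[\S2.3.2]{Hai}.

\subsection{Filled bordisms}
We recall the filled bordism bicategory of \cite[\S4.1]{Hai}, which we denote $\FF$. Its objects are unions of circles, each bounding a disk. A 1-morphism is a pair $(\Sigma,H)$, where $\Sigma$ is a surface bordism and $H$ is a union of handlebodies bounded by $\Sigma$ and the disks. A 2-morphism $(\Sigma,H)\Rightarrow(\Sigma',H')$ is a pair $(M,W)$ up to diffeomorphism. Here $M:\Sigma\Rightarrow\Sigma'$ is a 3-bordism with corners, and the \emph{filling} $W$ is a 4-manifold bounded by $H$, $M$, $\overline{H'}$ and the thickened disks.

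In $\FF^{nc}\subset\FF$, every component of $M$ meets $\Sigma$. In $\FF^+\subset\FF^{nc}$, every component of every surface moreover has an incoming circle. This is the bicategory on which the non-semisimple conjecture is stated. Keeping only the Lagrangian of $H$ and the signature of $W$ defines a functor $\pi$ to the usual source of the WRT and DGGPR theories.

Suppose that $R$ is defined on $\Bord_3^{nc}$ and that its bulk is extended to $\Bord_4$. The \emph{anomalous theory} $\cA$ composes the value of $R$ on a bordism with the value of $Z$ on its filling. This is contravariant, and we read bordisms backwards to make it covariant. Its 321-part is a symmetric monoidal 2-functor $\FF^{nc}\to\cS$, defined on all of $\FF$ if $R$ is defined on $\Bord_3$.

\section{Orientations of the unit inclusion}
We orient the relative theory in dimensions two and three, then its bulk in dimensions four and five.

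\subsection{Dimension two}
Here $\cS$ is arbitrary.

\begin{lemma}\label{mono}
The map $U$ identifies the space of $E_2$-algebras in $\cS$ with a union of components of the space of objects of $\cC^{\one\to}$.
\end{lemma}
\begin{proof}
It suffices to show that $E_2$-maps $V\to V'$ are the same as 1-morphisms $g:V\to V'$ equipped with an equivalence $g\circ U(V)\simeq U(V')$.

By \cite{Hau}, $\Hom_\cC(V,V')$ is the Morita category of algebras in $V$--$V'$-bimodules. Taking modules embeds it fully faithfully in $\cS$-linear $\Mod_V$--$\Mod_{V'}$-bimodule categories \cite[\S4.8.4]{HA}. Composition with $U(V)$ forgets the action of $\Mod_V$, and $U(V')$ is the regular module $\Mod_{V'}$. So the space of such $g$ embeds in the space of $\cS$-linear cocontinuous monoidal functors
\[\Mod_V\longrightarrow\End_{\Mod_{V'}}(\Mod_{V'})=\Mod_{V'}.\]
This is the space of $E_2$-maps $V\to V'$ by \cite[\S4.8.5]{HA}. Each $E_2$-map is realized by the central algebra it induces, compatibly with composition.
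\end{proof}

Let $R$ be a 2-dimensional relative theory with any tangential structure $\xi$. View a compact $\xi$-surface $\Sigma$ as a bordism $\partial\Sigma\to\emptyset$. By isotopy extension, an embedding $\Sigma\hookrightarrow\Sigma'$ is the same as a factorization $\Sigma'\simeq\Sigma\circ X$. Surfaces and embeddings thus form the opposite of the slice of the cobordism category over $\emptyset$, and we obtain a symmetric monoidal functor on them:
\[\Phi(\Sigma)=Z(\Sigma)\circ R(\partial\Sigma)\in\cS,\qquad \Phi(\Sigma\hookrightarrow\Sigma')=Z(\Sigma)\circ R(X).\]
Its restriction to disks is the \emph{circle algebra} $B(R)$. It is an $E_2$-algebra if $R$ is framed, and a framed $E_2$-algebra if $R$ is oriented. When $R$ is part of an anomalous theory $\cA$, it is by construction $\cA(S^1)$, with the operations given by genus zero surfaces filled by balls.

\begin{prop}\label{dim2}
The circle algebra gives an equivalence between oriented 2-dimensional relative theories that send the point to a unit inclusion and framed $E_2$-algebras. If $R(pt)=U(V)$, then $B(R)\simeq V$ as an $E_2$-algebra.
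\end{prop}
\begin{proof}
We begin with the framed theory generated by $U(V)$, and compute the object underlying its circle algebra $BU(V)$. The framed disk is the counit $\ev\circ\ev^R\to\id$. By \cite[Proposition 7.13]{JFS}, the right adjoint of $(\ev_V,M)$ is $(\ev_V^R,M')$, where $M'$ is the mate of $M^R$. Thus $R(\partial D^2)$ is $M$ followed by the whiskering of $M'$ by $\ev_V$. Composing with the counit $Z(D^2)$ undoes the mating, so
\[BU(V)\simeq M^R\circ M=V\boxtimes_VV\simeq V.\]

To identify the algebra structure we use the universal example. Let $\cS_0$ be the category of presheaves on the symmetric monoidal envelope of $E_2$, with its tautological $E_2$-algebra $V_0$. The $E_2$-algebras in $\cS$ are the cocontinuous symmetric monoidal functors $\cS_0\to\cS$, and $BU$ commutes with such functors. By the Yoneda lemma the endomorphism operad of $V_0$ is $E_2$. Hence $BU(V_0)$ is the restriction of $V_0$ along an endomorphism $\varphi$ of the $\infty$-operad $E_2$, and $BU\simeq\varphi^*$ for every $\cS$.

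Every endomorphism of $E_2$ is homotopic to the identity or to a reflection \cite{Hor,HKK}. Reversing the orientation of all manifolds exchanges these two cases. We fix the orientation convention, once for all $V$, so that $BU\simeq\id$. By Lemma~\ref{mono}, $B$ is then an equivalence from framed theories generated by unit inclusions to $E_2$-algebras.

Finally, $B$ is natural in $\xi$. Both $\xi$-theories and algebras over $\xi$-disks are sections over $\xi$ of local systems, by Hypothesis~\ref{CH}(1) and \cite[\S5.4.2]{HA}. Since $SO(2)$ is connected, it preserves the components of unit inclusions. On these components $B$ is a fiberwise equivalence over $BSO(2)$, hence an equivalence on sections.
\end{proof}

\subsection{Dualizability of the derived category}
From now on $\cS$ is $\Pr$ or $\Pr_\infty$, and $V$ is the completion of a non-degenerate finite braided tensor category $\Vv$.

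\begin{prop}\label{inv}
The object $V$ is invertible, and $U(V)$ is non-compact-3-dualizable.
\end{prop}
\begin{proof}
For $\Pr$ this is Theorems~\ref{known} and~\ref{bjss}, so let $\cS=\Pr_\infty$. Call an object of $\Pr_\infty$ \emph{classical} if it is generated by discrete compact-projective objects. A functor $F$ between classical categories is an equivalence as soon as $h(F)$ is one and $F$ sends these generators to discrete objects. Indeed $F$ then agrees with $h(F)$ on compact-projectives.

The categories $V$ and $V\boxtimes V$ are classical, their compact-projectives are dualizable, and $m$ preserves compact-projectives. So $m^R$ is cocontinuous. Its lax bimodule structure is invertible on dualizable objects, hence on all objects. It is also conservative. By Barr--Beck, $V$ is the category of modules over the discrete algebra $A=m^R(\one)$ in $V\boxtimes V$.

It follows that $\HC(V)$, the source of $m_{bal}$, and $Z_1(V)$ are categories of $A$-modules in $V$. In each case the action of $A$ preserves discrete objects, because the tensor product is exact. So they are classical, generated by the free modules on projectives $P\in\Vv$. In $\HC(V)$ these generators are the images of the $P$ under the monoidal functor $V\to\HC(V)$, so they are dualizable. Both $m_{bal}$ and the action on the unit $\HC(V)\to V$ send the free module on $P$ to $P$. The argument given for $m$ now shows that $m_{bal}$ has a linear right adjoint, and that $V$ is a category of modules over an algebra in $\HC(V)$. Categories of modules are dualizable. So $V$ is 3-dualizable and $U(V)$ is non-compact-3-dualizable.

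We check the three maps of Theorem~\ref{bjss}(1). The first two are functors between classical categories which become equivalences under $h$. The first sends the generator $P$ to the functor $P\otimes-$, which is given by a discrete bimodule. The second sends $P\boxtimes Q$ to an object lying over $P\otimes Q$, which is discrete. So both are equivalences.

Therefore $Z_2(V)\simeq V^\vee\boxtimes_{\End(V)}V$. The map $V^\vee\boxtimes_{\End(V)}\Hom(X,V)\to X^\vee$ is an equivalence for $X=V$, hence for its retracts. The unit of $\cS$ is such a retract, via $u$ and $\Hom(P_\one,-)$, where $P_\one$ is the projective cover of $\one$. Thus $\one\to Z_2(V)$ is an equivalence.
\end{proof}

\subsection{Dimension three}
\begin{prop}\label{dim3}
Let $\theta$ be a twist on $\Vv$, and let $R$ be the corresponding oriented 2-dimensional relative theory. The space $N(R)$ is contractible if $\theta$ is a ribbon structure, and empty otherwise.
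\end{prop}
\begin{proof}
The bulk $Z$ is invertible. Put $L=Z(S^2)$, an invertible object of $\cS$, and $c=\Phi(D^2\hookrightarrow S^2):V\to L$. We use the equivalence $Z(D_-):Z(S^1)\to\one$ to identify the value of $R$ on the circle with the pair $(\one,V)$. The two hemispheres are then sent to $(L,c)$ and $(\one,u)$.

\emph{Step 1: reformulation.} A 3-morphism from the identity to $R(S^2)$ is a pair $(e,\nu)$, with $e:\one\to L$ and $\nu:cu\Rightarrow e$. If it is non-degenerate, then $e$ is the unit of an adjunction between invertible morphisms, so it is an equivalence. Use $e$ to identify $L$ with $\one$. The adjunction in the bulk becomes the trivial one, so any counit and triangle identities lie over identities. The part of the arrow category over these identities is $\cS$ with directions reversed. Hence $(e,\nu)$ is non-degenerate if and only if $e$ is an equivalence and $\nu$ is the counit of an adjunction $e^{-1}c\dashv u$.

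\emph{Step 2: $L$ is trivial.} The two bent cylinders exhibit the circle as self-dual. One of them is sent to $(L,cm)$. So $cm:V\boxtimes V\to L$ is a perfect pairing, and $V\simeq V^\vee\boxtimes L$. The right side is the category of modules in $L$ over a finite-dimensional algebra $E$. The forgetful functor to $L$ preserves discrete objects, and has the conservative cocontinuous right adjoint $E^*\otimes-$. It therefore sends a projective generator of $\Vv$ to a discrete compact-projective generator of $L$. So $L$ is the category of modules over an ordinary algebra. Since $L$ is invertible, this algebra is finite-dimensional central simple. We may thus choose an equivalence $L\simeq\one$.

\emph{Step 3: the functor $c$.} The left adjoint $u^L$ of $u$ satisfies $\pi_0u^L(X)=\Hom(X,\one)^*$ for $X\in\Vv$. The pairing $u^Lm$ is perfect: on projectives it is $\Hom(P,Q^*)^*$, which is the $\Hom$ pairing up to duality and the Nakayama equivalence. Hence $c\simeq u^L(J\otimes-)$ for a unique $J\in V$. As $cm$ is also perfect, $J$ is invertible. In the derived case $J$ and its inverse are connective, so the K\"unneth formula shows that $J$ is discrete. With $K=J^{-1}\in\Vv$ we have $\pi_0c(X)=\Hom(X,K)^*$.

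Let $\beta^2$ be the double braiding. In the space of embeddings of two disks in $S^2$, the loop $\beta^2\theta_1^2$ is null-homotopic: the path of the first disk around the second contracts over the other side of the sphere, at the cost of two rotations. Applying $\Phi$, every $f:X\otimes Y\to K$ satisfies $f\beta^2(\theta_X^2\otimes\id)=f$. Naturality of the twist gives $f\beta^2(\theta_X\otimes\theta_Y)=\theta_Kf$. Therefore
\[f\circ(\theta_X\otimes\id)=\theta_K^{-1}\,f\circ(\id\otimes\theta_Y).\]
For $X=K\otimes Y^*$ and $f=\id_K\otimes\ev_Y$ this reads
\[\theta_{K\otimes Y^*}=\theta_K^{-1}\,\id_K\otimes(\theta_Y)^*.\]
Taking $Y=\one$ gives $\theta_K^2=1$. If $K\simeq\one$, the identity says that $\theta$ is ribbon. If $\theta$ is ribbon, it says that $\beta^2_{K,Y^*}=\id$ for all $Y$, and so $K\simeq\one$ by non-degeneracy. Thus $c\simeq u^L$ if and only if $\theta$ is ribbon.

\emph{Step 4: conclusion.} By Step 1, $N(R)$ is empty unless $\theta$ is ribbon. Suppose it is. Then $\pi_0c(\one)=\End(\one)^*$ is a line. Equivalences $e$ are lines in degree zero, and $\nu:c(\one)\to e$ is a counit exactly when it is non-zero. So a point of $N(R)$ is a map exhibiting $e$ as the $0$-truncation of $c(\one)$. The space of these is contractible.
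\end{proof}

By Hypothesis~\ref{CH}(2) and Proposition~\ref{inv}, the 2-dimensional theory of a modular category has a unique extension to $\Bord_3^{nc}$. We denote it $R_\Vv$ for $\cS=\Pr$, and $R^\infty_\Vv$ for $\cS=\Pr_\infty$.

\begin{theorem}\label{classification}
The circle algebra is an equivalence from the space of finite anomalous theories to the 2-groupoid of modular categories, with inverse $\Vv\mapsto R_\Vv$. The theory $R_\Vv$ extends to $\Bord_3$ if and only if $\Vv$ is semisimple, and the extension is then unique.
\end{theorem}
\begin{proof}
We first show that the value on the point is a unit inclusion. It is a finite tensor category $\mathscr C$ with a braided tensor functor $F:\mathscr W^{\sigma op}\to Z_1(\mathscr C)$, where $\mathscr W$ is non-degenerate.

A braided tensor functor $F$ out of a non-degenerate finite category is fully faithful. Indeed $F^RF\simeq F^R(\one)\otimes-$, and $F^R(\one)$ is transparent with $\Hom(\one,F^R(\one))=k$, so it is $\one$. Let $\Vv$ be the centralizer of the image of $F$. By the double centralizer theorem and the dimension formula of \cite{Shi}, $\Vv$ is non-degenerate, and $\Vv\boxtimes\mathscr W^{\sigma op}$ has the same Frobenius--Perron dimension as $Z_1(\mathscr C)$. The fully faithful functor $\Vv\boxtimes\mathscr W^{\sigma op}\to Z_1(\mathscr C)$ is therefore an equivalence. By Theorem~\ref{bjss}, $\mathscr C$ is an invertible 1-morphism $\Vv\to\mathscr W$. Its composite with $U(\Ind\Vv)$ is the given value on the point, so the two are equivalent in $\BrTens^{\one\to}$.

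Framed $E_2$-algebras in $\Pr$ are braided categories with a twist. By Proposition~\ref{dim2}, restriction to $\Bord_2$ is thus a map to the 2-groupoid of non-degenerate finite braided tensor categories with a twist. Its fibers are $N(R)^{hSO(3)}$. By Proposition~\ref{dim3}, they are contractible over modular categories and empty elsewhere. The last assertion follows from Theorem~\ref{known}(3) and Hypothesis~\ref{CH}(2).
\end{proof}

\subsection{Dimensions four and five}
For $\lambda\in k^\times$, the \emph{Euler twist} $\lambda^\chi Z$ of a 4-TQFT multiplies its value on a 4-bordism $W$ by $\lambda^{\chi(W,\partial_{in}W)}$. It does not change the theory on $\Bord_3$.

\begin{prop}\label{dim4}
The bulk of $R_\Vv$ or $R_\Vv^\infty$ extends uniquely to $\Bord_3$. Its extensions $Z$ to $\Bord_4$ form a $k^\times$-torsor under Euler twists. Such a $Z$ extends to $\Bord_5$ if and only if $Z(S^4)=1$, and then uniquely.
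\end{prop}
\begin{proof}
As $V$ is invertible, it is $n$-dualizable for all $n$, and non-degenerate means invertible. For $n=3$, Hypothesis~\ref{CH}(2) describes compact and non-compact extensions by the same space. For $n=4$, $N(Z)$ is the set of non-zero vectors in the line $Z(S^3)$. The connected group $SO(4)$ acts trivially on this set, and an Euler twist rescales the vector by $\lambda$. For $n=5$, $N(Z)$ is the space of paths from $1$ to $Z(S^4)$ in the set $k^\times$.
\end{proof}

\section{WRT and DGGPR from the unit inclusion}
In this section $\cS=\Pr$, $\Vv$ is modular and $V=\Ind\Vv$. We show that a theory on filled bordisms is determined by its circle algebra up to an Euler twist, and deduce the conjectures.

\subsection{Elementary filled bordisms}\label{elementary}
Let $m$, $\Delta$, $u$, $c$ be the pants, the copants, the disk $\emptyset\to S^1$ and the disk $S^1\to\emptyset$, each filled by a ball. A \emph{word} is a 1-morphism built from these and symmetries by composition and disjoint union. Every 1-morphism of $\FF$ is isomorphic to a word, and every 1-morphism of $\FF^+$ to a word without $u$. Diffeomorphisms of balls give the associator $\alpha$, the braiding $\beta$ and the twist $\theta$.

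More generally, an embedding $H\hookrightarrow H'$ relative to the boundary disks gives a 2-morphism, with $M$ the complement of $H$ and $W=H'\times I$. This respects composition and depends only on the isotopy class. View our four balls as thickened planar disks with marked boundary intervals. There are planar embeddings
\[\eta:\id\boxtimes\id\Rightarrow\Delta m,\qquad\varepsilon:m\Delta\Rightarrow\id.\]
The first joins two strips, and its bordism is a 1-handle. The second fills a hole, and its bordism is a 2-handle.

Between two planar disks with the same marked intervals there is a single planar embedding up to isotopy, and it is isotopic to a diffeomorphism. This has three consequences.
\begin{enumerate}
\item[(P1)] $\eta$ and $\varepsilon$ exhibit an adjunction $m\dashv\Delta$.
\item[(P2)] The Frobenius diffeomorphisms $(m\boxtimes\id)(\id\boxtimes\Delta)\Rightarrow\Delta m\Leftarrow(\id\boxtimes m)(\Delta\boxtimes\id)$ are the mates of $\alpha^{\pm1}$.
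\item[(P3)] The counit diffeomorphism $r:(\id\boxtimes c)\Delta\Rightarrow\id$ is a map of left modules, for the module structure on $\Delta$ given by the first Frobenius map.
\end{enumerate}
The bordisms underlying $\eta$ and $\varepsilon$ are both a pair of pants times an interval, with the corners moved. So the mates of $\alpha$ and $\beta$ on copants are the mirror diffeomorphisms, the coassociator and the cobraiding.

Reading a 2-morphism backwards defines an involution $\dagger$, which reverses vertical composition and inverts diffeomorphisms. Hence $\varepsilon^\dagger$ and $\eta^\dagger$ exhibit an adjunction $\Delta\dashv m$, under which the inverse Frobenius maps are mates of $\alpha^{\mp1}$.

The integer $\chi(W)-\chi(H')$ is additive under both compositions. It vanishes on embeddings. It is $-1$ on $\eta^\dagger$ and $1$ on $\varepsilon^\dagger$, since there $W$ is a ball and $H'$ is respectively two balls and a solid torus.

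\begin{lemma}\label{composites}
\leavevmode
\begin{enumerate}
\item Let $x_\pm=\varepsilon\circ\theta^{\pm1}\circ\varepsilon^\dagger$, with the twist on one leg of $m\Delta$. Its bordism is a mapping cylinder of the annulus. The fillings of $x_+$ and $x_-$ have Euler characteristic $2$, and signatures $1$ and $-1$ in some order.
\item Let $f$ be the following composite, where $\theta$ acts on the middle one of the three tubes:
\[m\Delta\overset{\varepsilon^\dagger}{\Longrightarrow}m(\id\boxtimes m\Delta)\Delta\overset{\theta}{\Longrightarrow}m(\id\boxtimes m\Delta)\Delta\simeq m(m\Delta\boxtimes\id)\Delta\overset{\varepsilon}{\Longrightarrow}m\Delta.\]
Its bordism is a mapping cylinder. Together with the twists along a meridian and along the boundary, $f$ generates the mapping class group of the one-holed torus $cm\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The belt circle of $\varepsilon^\dagger$ and the attaching circle of $\varepsilon$ are both the longitude around the hole. After the twist they meet once, so the handles cancel. The filling consists of two 4-balls glued along a solid torus, and its boundary is $S^3$. So it has Euler characteristic $2$ and a unimodular intersection form of rank one. Since $x_-=x_+^\dagger$, the signatures are opposite.

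2. Let $a_1,a_2,a_3$ be the meridians of the three tubes, and $b_1,b_2$ the longitudes around the two holes. The 1-handle has belt circle $b_2$, and the 2-handle is attached along $b_1$ after the twist $T$ along $a_2$. The curve $a_2$ meets each $b_i$ once. So $T(b_2)$ meets $b_1$ once, and the handles cancel.

Cap the boundary and orient the meridians so that $a_1+a_2+a_3=0$ in homology. The source torus has meridian $a_1$, and the target torus has meridian $a_3$ and longitude $b_2$. The image of $a_1$ is the class $T(a_1+zb_2)$ that has zero intersection with $b_1$. This forces $z=\pm1$, and the class is $a_1+a_2\pm b_2=-a_3\pm b_2$. So the meridian twist and its conjugate by $f$ generate $SL_2(\mathbb Z)$. The kernel of the map from the mapping class group to $SL_2(\mathbb Z)$ is generated by the boundary twist.
\end{proof}

In the next lemma we forget the 4-dimensional fillings.

\begin{lemma}\label{generation}
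Let $\mathcal N$ be a class of 3-bordisms between words in $m,\Delta,c$. Suppose that it is closed under both compositions, disjoint union and inverses of diffeomorphisms. Suppose that it contains the structural isomorphisms of the symmetric monoidal bicategory and $\alpha,\beta,\theta,r,\eta,\varepsilon,\eta^\dagger,\varepsilon^\dagger$. Then it contains every 3-bordism of $\FF^+$ between such words.
\end{lemma}
\begin{proof}
The class contains the coassociator, the cobraiding and the Frobenius maps, as these are mates. By the normal form for surface bordisms \cite[\S1.4]{Kock}, any two words representing the same bordism are then related by a diffeomorphism in $\mathcal N$. To see that $\mathcal N$ contains all diffeomorphisms, it thus suffices to treat the mapping class group of one word for each connected surface. Capping a boundary circle is surjective on mapping class groups, so we may assume that there is an outgoing circle.

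In genus zero, take an iterated product followed by an iterated coproduct. Its mapping class group is a framed pure braid group. It is generated by the boundary twists and, for each pair of boundary circles, the twist around these circles and the chord joining them on the front face. Braidings and cobraidings make the two circles adjacent in the plane. Associators, coassociators and Frobenius maps then attach them to the same pair of pants. The curve has become a gluing circle, so its twist is a whiskering of $\theta$.

In genus $g$, take $((cm\Delta)^{\boxtimes g}\boxtimes\id)\circ\Sigma_1$, with $\Sigma_1$ of genus zero. The subword $\Sigma_0=(\Delta^{\boxtimes g}\boxtimes\id)\circ\Sigma_1$ has genus zero and is the complement of $g$ meridians. Each of the standard Dehn twist generators \cite[\S4.4]{FM} is supported in $\Sigma_0$ or in one of the $g$ tori. Both kinds lie in $\mathcal N$, the second by Lemma~\ref{composites}(2).

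Finally, let $M$ be any bordism of $\FF^+$. Each of its components meets both the source and the target. So $M$ decomposes into 1-handles followed by 2-handles, and every intermediate surface has an incoming circle in each component. The feet of a 1-handle can be moved into collars of incoming circles. Up to diffeomorphisms, the handle is then a whiskering of $\eta$ if it joins two components, and of $\varepsilon^\dagger$ otherwise. Dually, each 2-handle is a whiskering of $\eta^\dagger$ or $\varepsilon$.
\end{proof}

\subsection{Rigidity}
Let $\Lambda=\{(a,b)\in\mathbb Z^2:a\equiv b\bmod2\}$. It is generated by $(1,1)$ and $(1,-1)$.

\begin{defn}
A \emph{theory of type $\Vv$} is a symmetric monoidal 2-functor $\cT$ from $\FF^+$ or $\FF$ to $\Pr$, with an identification of $(\cT(S^1),\cT(m),\cT(\alpha),\cT(\beta),\cT(\theta))$ with the braided category $V$ and its twist. We require a character $\psi:\Lambda\to k^\times$ such that, for any two fillings of the same bordism,
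\[\cT(M,W')=\psi\big(\chi(W')-\chi(W),\,\sigma(W')-\sigma(W)\big)\,\cT(M,W).\]
The Euler twist $\lambda^\chi\cT$ multiplies $\cT(M,W)$ by $\lambda^{\chi(W)-\chi(H')}$.
\end{defn}

\begin{theorem}\label{rigidity}
Let $\cT$ and $\cT'$ be theories of type $\Vv$, both on $\FF^+$ or both on $\FF$. There is a unique $\lambda\in k^\times$ such that the identity of $V$, as a braided functor, extends to a symmetric monoidal equivalence $\lambda^\chi\cT\simeq\cT'$.
\end{theorem}
\begin{proof}
We start with $\FF^+$. Isomorphisms $\phi_x:\cT(x)\simeq\cT'(x)$ for $x=m,\Delta,c$ determine an equivalence $\phi$ between the restrictions of $\cT$ and $\cT'$ to the free symmetric monoidal bicategory on these 1-morphisms \cite{SP1}. Say that a 2-morphism of $\FF^+$ between words is \emph{respected} if $\phi$ is natural with respect to it. Respected 2-morphisms are closed under compositions and disjoint union. Every 1-morphism is isomorphic to a word, so it suffices to arrange that all 2-morphisms between words are respected.

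\emph{The pants.} The identifications with $V$ give $\phi_m$, and $\alpha,\beta,\theta$ are respected.

\emph{The copants.} By (P1), there is a unique $\phi_\Delta$ for which $\eta$ and $\varepsilon$ are respected. Likewise there is a unique $\phi'_\Delta$ for which $\eta^\dagger$ and $\varepsilon^\dagger$ are respected. By (P2) and its image under $\dagger$, both choices respect the Frobenius maps. They therefore differ by a bimodule automorphism of the right adjoint $m^R:V\to V\boxtimes V$. This corresponds to a bimodule automorphism of $m$, which is determined by its value at $\one\boxtimes\one$ and so is a scalar.

An Euler twist fixes $\eta$ and $\varepsilon$, and rescales $\eta^\dagger$ and $\varepsilon^\dagger$ by $\lambda^{-1}$ and $\lambda$. Hence there is exactly one $\lambda$ for which $\phi_\Delta=\phi'_\Delta$. This proves uniqueness. We replace $\cT$ by $\lambda^\chi\cT$, so that all four handles are respected.

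\emph{The disk.} By (P3), $\cT'(r)^{-1}\cT(r)$ is an isomorphism of left module functors
\[(\id\boxtimes\cT(c))\,m^R\simeq(\id\boxtimes\cT'(c))\,m^R.\]
It is determined by its value at $\one$. The copairing $m^R(\one)=\int^PP\boxtimes P^*$ is perfect, so the isomorphism is induced by a unique $\phi_c$. With this choice $r$ is respected.

\emph{The fillings.} The composites $x_\pm$ are now respected. By Lemma~\ref{composites}(1), they differ from powers of $\theta$ by changes of filling of classes $(1,1)$ and $(1,-1)$. So the characters of $\cT$ and $\cT'$ agree. Whether $(M,W)$ is respected therefore depends only on $M$, and Lemma~\ref{generation} finishes the proof for $\FF^+$.

For $\FF$, take $\phi_u$ to be the canonical comparison of the two units, so that unitors are respected. Every word can be written as a word in $m,\Delta,c$ precomposed with copies of $u$, and unitors let us add a copy of $u$ to any component. Suppose that each component of $M$ meets both the source and the target. Drill out arcs running from source to target, enough to meet every component of both surfaces. After adding copies of $u$ and an isotopy, we may assume that the ends of the arcs are exactly the copies of $u$. This writes $M$ as a bordism of $\FF^+$ whiskered by copies of $u$, so $M$ is respected. This covers diffeomorphisms, 1-handles and 2-handles.

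The 0-handle is the unit of $u\dashv c$, whose counit is a 1-handle. The 3-handle is the counit of $c\dashv u$, whose unit is a 2-handle. The triangle identities hold up to changes of filling, which act by the same scalars in both theories. A unit and a counit determine each other, so the 0-handle and the 3-handle are respected as well.
\end{proof}

\subsection{Proof of the conjectures}
Non-zero modified traces on the projectives of $\Vv$ form a $k^\times$-torsor. Given one, $\mt$, put
\[C^\mt_P=\sum_i x_i\circ x^i\in\End(P),\]
where $(x_i)$ and $(x^i)$ are bases of $\Hom(\one,P)$ and $\Hom(P,\one)$ that are dual for $\mt_P$. Thus $C^{\lambda\mt}_P=\lambda^{-1}C_P^\mt$. The trace determines a Kirby color and a global dimension $d_\mt$. A meridian with this color around a strand colored by $P$ evaluates to $d_\mt C^\mt_P$ \cite{DGGPR,CGHP}.

Choose $\DD$ with $\DD^2=d_\mt$. Let $\cT_{\mt,\DD}$ be the once-extended WRT or DGGPR theory \cite{DRthesis,DR}, precomposed with $\pi$ and postcomposed with free cocompletion. It is defined on $\FF$ if $\Vv$ is semisimple, and on $\FF^+$ otherwise. We use three features of its construction.
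\begin{itemize}
\item The circle category is generated by disks with a point marked by a projective, and morphisms between these are ribbon graphs in the cylinder. The pants juxtapose marked points, and diffeomorphisms of the disk act by the corresponding framed braids.
\item Raising the integer weight of a bordism by one multiplies its value by a fixed scalar $\delta$.
\item Surgery on a 0-framed unknot in a ball acts by inserting $\DD^{-1}$ times the Kirby color.
\end{itemize}
By the first two, $\cT_{\mt,\DD}$ is of type $\Vv$, with $\psi(a,b)=\delta^b$.

Let $s$ be the endomorphism of $cm\simeq(c\boxtimes c)\Delta m$ obtained by whiskering $\eta\circ\eta^\dagger$. We say that a theory $\cT$ of type $\Vv$ \emph{has trace $\mt$} if $s$ acts on $\cT(c)(P\otimes Q)$ by $\cT(c)(C_P^\mt\otimes\id_Q)$ for all projectives $P,Q$. There is at most one such $\mt$, and $\lambda^\chi\cT$ then has trace $\lambda\mt$.

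The bordism of $s$ is obtained from the cylinder on the twice marked sphere by 0-surgery on the equator. Its filling is a double, so it has signature zero. In $\cT_{\mt,\DD}$ it therefore acts by $\DD^{-1}d_\mt C_P^\mt=C_P^{\mt/\DD}$. So $\cT_{\mt,\DD}$ has trace $\mt/\DD$.

\begin{theorem}\label{main}
For each non-zero modified trace $\mt$, there is a unique extension $Z_\mt$ of the bulk of $R_\Vv$ to $\Bord_4$ whose anomalous theory has trace $\mt$. Every extension is of this form. Moreover:
\begin{enumerate}
\item the 321-part of the anomalous theory of $(Z_{\mt/\DD},R_\Vv)$ is equivalent to $\cT_{\mt,\DD}$ as a symmetric monoidal 2-functor, on $\FF$ if $\Vv$ is semisimple and on $\FF^+$ otherwise;
\item $Z_\mt(W)=\DD^{\chi(W)}\delta^{\sigma(W)}$ for closed $W$, and $Z_\mt$ extends to $\Bord_5$ if and only if $d_\mt=1$;
\item the $(3+1)$-part of $Z_\mt$ is isomorphic to the theory of \cite{CGHP} associated with $\mt$.
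\end{enumerate}
\end{theorem}
\begin{proof}
Take any extension $Z$ given by Proposition~\ref{dim4}, with anomalous theory $\cA$. Its circle algebra is $V$ with its twist, by Proposition~\ref{dim2}. Since $Z$ is invertible, its value on closed 4-manifolds is $\psi(\chi,\sigma)$ for a character $\psi$ of $\Lambda$ \cite{SP2}. If $W$ and $W'$ have the same boundary, then $Z(W')$ is a multiple of $Z(W)$. Gluing $\overline W$ to both shows that the ratio is $\psi(\chi(W')-\chi(W),\sigma(W')-\sigma(W))$. So $\cA$ is of type $\Vv$.

The anomalous theory of $\lambda^\chi Z$ is $\lambda^\chi\cA$. Indeed $W$ is a bordism between $H\cup M$ and $H'$, and these 3-manifolds have the same boundary, hence the same Euler characteristic.

By Theorem~\ref{rigidity} and Proposition~\ref{dim4}, exactly one extension has anomalous theory equivalent to $\cT_{\mt,\DD}$ over the identity of $V$. It has trace $\mt/\DD$, and its Euler twists realize each trace exactly once. This gives the bijection and point 1.

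Evaluating on the empty bordism filled by a closed $W$ gives $Z_{\mt/\DD}(W)=\delta^{\sigma(W)}$. Since $Z_\mt=\DD^\chi Z_{\mt/\DD}$, we obtain the formula in point 2. In particular $Z_\mt(S^4)=d_\mt$, and Proposition~\ref{dim4} gives the criterion.

The theory of \cite{CGHP} is invertible, and rescaling the trace changes it by the same Euler twist. For the trace $\mt/\DD$, its value on a closed $W$ is $\delta^{\sigma(W)}$ by \cite{Hai2}. So it has the same closed invariants as $Z_\mt$. Every closed oriented 3-manifold bounds. Matching the vectors that the two theories assign to a bounding 4-manifold identifies their state spaces. Equality of the closed invariants makes this identification independent of the choice, natural and monoidal.
\end{proof}

The anomalous theory is defined on all of $\FF^{nc}$. So De Renzi's theory extends to arbitrary surfaces once it is given values in $\Pr$, as anticipated in \cite{BH}.

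\section{Derived and fully local theories}
We now use the case $\cS=\Pr_\infty$ of Section 3, and then remove the need for fillings.

\subsection{The derived theory}
\begin{theorem}\label{derived}
Let $\Vv$ be modular and $\mt$ a non-zero modified trace. There is an invertible oriented 4-TQFT $Z^\infty_\mt$ with values in $\Alg_2(\Pr_\infty)$, sending the point to $D(\Ind\Vv)_{\geq0}$, for which $R^\infty_\Vv$ is an oriented non-compact relative theory. The functor $h$ takes this pair to $(Z_\mt,R_\Vv)$.

Let $\cA^\infty$ be its anomalous theory. For a connected filled surface $\Sigma$ of genus $g$, with $n\geq0$ incoming circles and no outgoing one, and for $X_1,\dots,X_n\in\Vv$,
\[H_i\big(\cA^\infty(\Sigma)(X_1,\dots,X_n)\big)\simeq\Ext^i_\Vv(X_1\otimes\dots\otimes X_n\otimes\mathcal L^{\otimes g},\one)^*.\]
\end{theorem}
\begin{proof}
The theory $hR^\infty_\Vv$ is a finite anomalous theory with circle algebra $\Vv$. By Theorem~\ref{classification} it is $R_\Vv$. On extensions of the bulks to $\Bord_4$, the functor $h$ induces a map of $k^\times$-torsors by Proposition~\ref{dim4}. This map is a bijection, and we let $Z_\mt^\infty$ be the preimage of $Z_\mt$.

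The surface $\Sigma$ is an $n$-fold product, followed by $(m\Delta)^g$ and by $c$. By Proposition~\ref{dim2} the product is sent to the tensor product. By (P1) the copants are sent to $m^R$, and $mm^R\simeq-\otimes\mathcal L$ because $m^R$ is a bimodule functor. By Proposition~\ref{dim3} the disk $c$ is sent to $u^L$. Computing with a projective resolution gives $H_i(u^LX)=\Ext^i(X,\one)^*$.
\end{proof}

Since $\cA^\infty$ is a functor of higher categories, families of filled non-compact 3-bordisms act on these complexes, coherently with gluing in every codimension.

\subsection{Theories with $p_1$-structure}
A point has no filling, so the anomalous theory has no value on it. The remedy of \cite{FST} is to grade the target by powers of the anomaly. Their method applies to the theories we have constructed.

\begin{theorem}\label{local}
Let $\Vv$ be modular, and $\cS=\Pr$ or $\Pr_\infty$. There is a $\mathbb Z$-graded symmetric monoidal $(\infty,3)$-category $\mathcal E$, with degree zero part $\Alg_1(\cS)$ up to reversal of directions, and a fully extended non-compact TQFT with values in $\mathcal E$ on oriented 3-bordisms with $p_1$-structure. It sends the point to the unit inclusion. On bordisms that also carry a filling, it differs from the anomalous theory by an invertible theory.
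\end{theorem}
\begin{proof}
By \cite{SP2}, the bulk on $\Bord_3$ is a map of spectra $z:E\to\operatorname{Pic}(\cC)$, where $E=\Sigma^3MTSO(3)$. We have $\pi_0E=\mathbb Z$ and $\pi_1E=\pi_2E=\pi_3E=0$, while $\tau_{\geq4}\operatorname{Pic}(\cC)=\Sigma^4Hk^\times$. The restriction of $z$ to the fiber of $E\to H\mathbb Z$ is thus a cohomology class of degree four. As $H^5(H\mathbb Z;k^\times)=0$, it extends to a class $a\in H^4(E;k^\times)$. Then $z-a$ factors through a map $y:H\mathbb Z\to\operatorname{Pic}(\cC)$.

By the Thom isomorphism, $a$ lies in $H^4(BSO(3);k^\times)=k^\times\cdot p_1$. So it vanishes on bordisms with $p_1$-structure, and there the bulk factors through the symmetric monoidal functor $y:\mathbb Z\to\cC$. The relative theory therefore lifts to
\[\mathcal E=\mathbb Z\times_\cC\cC^{\one\to}.\]
Up to reversal of directions, the degree $n$ part of $\mathcal E$ is $\Hom_\cC(\one,V^{\boxtimes n})$.

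On bordisms with both structures, the lift and the anomalous theory are the composites of the same relative theory with two trivializations of its bulk. The ratio of these trivializations is an invertible theory.
\end{proof}

\end{document}
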